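\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Brieskorn lattice and Gauss-Manin system of an ICIS]
{The Brieskorn lattice inside the Gauss-Manin system of an ICIS}
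\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanco has stated that the Gauss-Manin system of a smoothing of an isolated
complete intersection singularity (ICIS) is obtained from the Brieskorn
lattice by adjoining $\partial_t$, and that its order-Ext filtration is given
by the order in $\partial_t$. We show that this statement is false whenever
the total space is singular. We give a short proof, based on depth, of a
corrected statement that holds for every smoothing of a positive-dimensional
ICIS.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss-Manin system of an isolated hypersurface singularity is generated by
its Brieskorn lattice, and the $k$-th step of its Hodge filtration is obtained
by applying $\partial_t$ at most $k$ times to that lattice, see
\cite{Pham,SS}. An extension of this picture to complete intersections was
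proposed by Blanco in \cite{Bla}.

Let $f:X\to S$ be a one-parameter smoothing of an ICIS $(Z,x)$ of dimension
$n>0$. Write $X=\{h_1=\dots=h_r=0\}$ in an open set $U\subseteq\CC^d$, with
$d=n+r+1$, and let $h_0:U\to S$ extend $f$. The objects compared in
\cite{Bla} are
\[
 \sG=\sH^0 (h_0)_+\,\sH^r_X(\sO_U)
 \qquad\text{and}\qquad
 \sH''=\sH^n(f_*\omega_f^\bullet).
\]
The first is the Gauss-Manin system, which inherits a filtration $F_\bullet$
from the order-Ext filtration on local cohomology. The second, formed with the
relative regular differential forms, is Greuel's Brieskorn lattice
\cite{Gre75}. The main result \cite[Theorem 1.1]{Bla} asserts that
\begin{equation}\label{eq:claim}
 \sG\simeq\sH''\otimes_\CC\CC[\partial_t],
\end{equation}
with $F_\bullet$ corresponding to the order in $\partial_t$.

\emph{This assertion is false, so it cannot be proved at its stated strength.}
Taken literally, \eqref{eq:claim} fails even for hypersurfaces. Away from
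$t=0$, both $\sG$ and $\sH''$ are the cohomology bundle of the Milnor
fibration, of rank $\mu(Z,x)>0$, so the right-hand side has infinite rank. The
reading that matches the hypersurface case consists of three claims:
\begin{itemize}
\item[(A)] $\sH''$ embeds in $\sG$ with image $F_0\sG$;
\item[(B)] $\sG=\sum_{l\ge0}\partial_t^l\sH''$;
\item[(C)] $F_k\sG=\sum_{l=0}^k\partial_t^l\sH''$ for all $k\ge 0$.
\end{itemize}
We prove (A) and determine exactly when (B) and (C) hold. We also show that
all three hold for every smoothing once local cohomology is replaced by the
submodule that its lowest piece generates.

That submodule is $\sD_U\delta$, where $\delta=[1/h_1\cdots h_r]$. Put
$\sG_\delta=\sH^0(h_0)_+(\sD_U\delta)$, with the filtration induced by
$F_\bullet\sD_U\cdot\delta$. Let $\sT$ be the cokernel of the Jacobian matrix
$\sO_X^d\to\sO_X^{r+1}$ of $(h_0,\dots,h_r)$. It has finite length and is
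supported at $x$.

\begin{theorem}\label{thm:main}
For every smoothing of an ICIS of dimension $n>0$, the following hold.
\begin{enumerate}
\item There is a natural isomorphism $\sH''\simeq F_0\sG$.
\item One has $\Gr^F_k\sG\simeq f_*\Sym^k_{\sO_X}\sT$ for $1\le k\le n$.
\item The map $\sG_\delta\to\sG$ is injective, and
\[
 \sG_\delta=\sum_{l\ge0}\partial_t^l\sH'',\qquad
 F_k\sG_\delta=\sum_{l=0}^{k}\partial_t^l\sH''\quad\text{for all }k\ge0.
\]
\end{enumerate}
\end{theorem}

For $\sG$ itself we obtain the following answer. Here $T^1_{X,x}$ is the
Tjurina module of the total space.

\begin{corollary}\label{cor:main}
Claim \textup{(B)} holds if and only if $\sD_U\delta=\sH^r_X(\sO_U)$. Claim
\textup{(C)} holds if and only if $X$ is smooth. More precisely,
\begin{equation}\label{eq:defect}
 F_1\sG\big/(\sH''+\partial_t\sH'')\simeq T^1_{X,x}.
\end{equation}
\end{corollary}

Thus (C) fails for all smoothings of an ICIS that is not a hypersurface
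singularity. The condition for (B) was studied by Torrelli. When $r=1$, it
means that $-1$ is the only integral root of the Bernstein-Sato polynomial of
$h_1$, see \cite[\S5]{Tor}.

The main step of the proof is to delete the point $x$. On $X\setminus\{x\}$
the map $f$ is a submersion, and the graded Gauss-Manin complex reduces to the
Koszul complex of a set of variables. No class of level at most $n$ is lost in
the process, because that part of the complex has length at most $n$, while
$\sO_X$ has depth $n+1$. Unlike the argument in \cite{Bla}, this needs no
duality for regular forms, no study of their torsion or cotorsion, no
computation of the cohomology of $\omega_f^\bullet$, and no induction on
monomials.

Several ingredients come from earlier work. The filtered complex, and the way
regular forms sit in it, are taken from \cite{Bla}, which builds on
\cite{SS,Bar,MP}. Lemma~\ref{lem:vanishing} and the use of depth on the
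punctured space go back to Greuel \cite{Gre75,Gre80}. Reading graded pieces
off a Jacobian module is Griffiths' reduction of pole order \cite{Gri}. The
module $\sD_U\delta$ appears in \cite{Tor} and, for rational singularities, in
\cite{DP}.

Section~\ref{sec:depth} contains the vanishing results that we need.
Sections~\ref{sec:GM} and~\ref{sec:forms} describe the filtered complex and
its graded pieces. The first two parts of Theorem~\ref{thm:main} are proved in
Section~\ref{sec:first}, and the third in Section~\ref{sec:generation},
together with Corollary~\ref{cor:main}. Section~\ref{sec:example} refutes (B)
and (C) in an example, by a calculation independent of these proofs.

\section{Smoothings and depth}\label{sec:depth}

We use the usual good representative: $x$ is the origin of $\CC^d$, $S$ is a
small disc, and $U$ is the part of a small open ball lying over $S$. The forms
$\dd h_0,\dots,\dd h_r$ are then linearly independent at every point of
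$X^*=X\setminus\{x\}$. We write $j:X^*\to X$ for the inclusion and
$\Omega_f^p$ for the bundle of relative $p$-forms on $X^*$. The coordinates on
$U$ are $z_1,\dots,z_d$, with $\partial_\nu=\partial/\partial z_\nu$ and
$\dd z=\dd z_1\wedge\dots\wedge\dd z_d$.

Throughout, $Y=f^{-1}(S')$ for an arbitrary open disc $S'\subseteq S$, and
$Y^*=Y\setminus\{x\}$. Since $h_0^{-1}(S')$ is Stein, coherent $\sO_U$-modules
supported on $X$ have no higher cohomology on $Y$, by Cartan's Theorem B.

On a complex manifold of dimension $d$ one has $H^q_{\{x\}}(\sO)=0$ for $q<d$,
see \cite{Sch}. Dividing by each member of the regular sequence
$h_1,\dots,h_r$ lowers this bound by at most one. Therefore
\begin{equation}\label{eq:depth}
 H^q_{\{x\}}(Y,\sO_X)=0\qquad\text{for } q\le n.
\end{equation}
(If $x\notin Y$, these groups are zero by convention.) As $n>0$, it follows
that $j_*\sO_{X^*}=\sO_X$. It also follows that $H^q(Y^*,\sO_X)=0$ for
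$0<q<n$.

\begin{lemma}\label{lem:vanishing}
If $q>0$ and $p+q<n$, then $H^q(Y^*,\Omega_f^p)=0$.
\end{lemma}

\begin{proof}
On $X^*$ we have $\Omega_f^1=V/E$, where $V=\Omega_U^1\otimes\sO_{X^*}$ and
$E$ is spanned by $\dd h_0,\dots,\dd h_r$. Both bundles are trivial, hence so
are the terms $C_i=\Sym^iE\otimes\bigwedge^{p-i}V$ of the Koszul resolution
\[
 0\to C_p\to\dots\to C_1\to C_0\to\Omega_f^p\to0 .
\]
For $0\le i\le p$ we have $0<q+i<n$, so $H^{q+i}(Y^*,C_i)=0$. This gives the
result.
\end{proof}

\section{The Gauss-Manin system and its filtration}\label{sec:GM}

For a $\sD_U$-module $\sN$ supported on $X$, the graph embedding gives
$(h_0)_+\sN=Rf_*\sK(\sN)$, where
\[
 \sK(\sN)^p=\Omega_U^{d+p}\otimes_{\sO_U}\sN[\partial_t],\qquad
 D(\eta\,\partial_t^l)=\dd\eta\,\partial_t^l-\dd h_0\wedge\eta\,\partial_t^{l+1},
\]
for $-d\le p\le0$. Here $\partial_t$ acts by multiplication, and
$t(\eta\,\partial_t^l)=h_0\eta\,\partial_t^l-l\eta\,\partial_t^{l-1}$. A
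filtration $F_\bullet\sN$ compatible with the order of differential operators
yields the subcomplexes
\[
 F_k\sK(\sN)^p=\bigoplus_{l\ge0}\Omega_U^{d+p}\otimes F_{k+p-l}\sN\,\partial_t^l .
\]
The induced filtration on $R^0f_*\sK(\sN)$ consists of the images of the
sheaves $R^0f_*F_k\sK(\sN)$.

We apply this first to the algebraic local cohomology module
\[
 \sM=\sH^r_X(\sO_U)=\sO_U\Big[\frac1{h_1\cdots h_r}\Big]\Big/
 \sum_{i=1}^r\sO_U\Big[\frac1{h_1\cdots\widehat{h_i}\cdots h_r}\Big].
\]
For $i\ge0$, the step $O_i\sM$ of its order-Ext filtration is the subsheaf
annihilated by $(h_1,\dots,h_r)^{i+1}$. For $i<0$ it is zero. Put
$\sK=\sK(\sM)$, so that $\sG=R^0f_*\sK$. Our indices differ by $d$ from the
formula displayed in \cite[\S6]{Bla}. They make $F_0$ the first nonzero step,
as it is in the statements of that paper.

For $a=(a_0,\dots,a_r)\in\mathbb Z_{\ge0}^{r+1}$, let
\[
 e_a=\left[\frac{a_1!\cdots a_r!}{h_1^{a_1+1}\cdots h_r^{a_r+1}}\right]
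 \partial_t^{a_0}.
\]
The $e_a$ with $a_0=0$ and $|a|=i$ give an $\sO_X$-basis of $\Gr_i^O\sM$, see
\cite[\S9]{MP}. This is clear for the coordinate functions on $\CC^r$, and it
follows in general by pulling back along the flat map $(h_1,\dots,h_r)$. If
$\epsilon_0,\dots,\epsilon_r$ are the unit vectors and $\omega$ is a
holomorphic form, then
\[
 D(\omega\,e_a)=\dd\omega\,e_a-\sum_{i=0}^r\dd h_i\wedge\omega\,e_{a+\epsilon_i}.
\]
Writing $y^a$ for the symbol of $e_a$, we obtain
\begin{equation}\label{eq:gr}
 \Gr^F\sK=\Big(\Omega_U^{d+\bullet}\otimes\sO_X[y_0,\dots,y_r],\
 -\sum_{i=0}^r y_i\,\dd h_i\wedge\Big),
\end{equation}
where $\Gr_k^F\sK^p$ is the part of degree $k+p$ in $y$.

In particular, $F_k\sK$ is concentrated in degrees $-k,\dots,0$, and its terms
are finite successive extensions of copies of $\sO_X$. The cokernel of the
last differential in \eqref{eq:gr} is the quotient of
$\sO_X[y_0,\dots,y_r]\,\dd z$ by the linear forms
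$\sum_iy_i\partial_\nu h_i$. Hence
\begin{equation}\label{eq:sym}
 \sH^0(\Gr_k^F\sK)\simeq\Sym^k\sT .
\end{equation}

\section{Relative regular forms}\label{sec:forms}

Let $c=\delta\,\dd h_0\wedge\dots\wedge\dd h_r$, which up to sign is the
fundamental class of $f$. It is closed, and it is killed by $h_1,\dots,h_r$
and by exterior multiplication with $\dd h_0,\dots,\dd h_r$. So
$\alpha\wedge c$ is well defined for a relative form $\alpha$, and
\begin{equation}\label{eq:chain}
 D(\alpha\wedge c)=\dd\alpha\wedge c .
\end{equation}

By definition \cite[\S8]{Bla}, $\omega_f^p$ consists of the sections $\alpha$
of $j_*\Omega_f^p$ for which $\alpha\wedge c$ extends across $x$ as a section
of $\Omega_U^{p+r+1}\otimes O_0\sM$. This sheaf is free over
$\sO_X=j_*\sO_{X^*}$, so the extension always exists and is unique. Thus
$\omega_f^\bullet=j_*\Omega_f^\bullet$, and \eqref{eq:chain} holds on all of
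$X$.

\begin{lemma}\label{lem:koszul}
For $k\ge0$, the map $\alpha\mapsto\alpha\wedge c$ gives a quasi-isomorphism
$\Omega_f^{n-k}[k]\to\Gr_k^F\sK$ on $X^*$, and an isomorphism
$\omega_f^{n-k}\simeq\sH^{-k}(\Gr_k^F\sK)$ on $X$. For $k\ge n$, the complex
$\sK/F_k\sK$ is acyclic on $X^*$.
\end{lemma}

\begin{proof}
Locally on $X^*$, split $V=W\oplus E$, so that $W\simeq\Omega_f^1$. Then
\eqref{eq:gr} is the tensor product of $\bigwedge^\bullet W$ with the Koszul
complex of $y_0,\dots,y_r$ on $\sO_X[y_0,\dots,y_r]$. The only cohomology of
this Koszul complex is $\sO_X\,c$. Since $\bigwedge^{n-k}W\wedge c$ lies in
$\Gr_k^F\sK^{-k}$, the first assertion follows.

The sheaf $\sH^{-k}(\Gr_k^F\sK)$ is the kernel of a map between free
$\sO_X$-modules of finite rank. It is therefore $j_*$ of its restriction to
$X^*$, which gives the second assertion. The last one holds because the
filtration is exhaustive and $\Omega_f^{n-i}=0$ for $i>n$.
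\end{proof}

\section{The first steps of the filtration}\label{sec:first}

\begin{proposition}\label{prop:injective}
For $1\le k\le n$, the map $\HH^0(Y,F_k\sK)\to\HH^0(Y,\sK)$ is injective.
Consequently $R^0f_*F_k\sK=F_k\sG$.
\end{proposition}

\begin{proof}
It suffices to prove that both maps in
\[
 \HH^0(Y,F_k\sK)\longrightarrow\HH^0(Y^*,F_k\sK)\longrightarrow\HH^0(Y^*,\sK)
\]
are injective, since their composite factors through $\HH^0(Y,\sK)$.

The kernel of the first map is a quotient of $\HH^0_{\{x\}}(Y,F_k\sK)$. The
groups contributing to the latter are $H^q_{\{x\}}(Y,F_k\sK^{-q})$ with
$0\le q\le k$. They vanish by \eqref{eq:depth}, because $k\le n$ and
$F_k\sK^{-q}$ is a successive extension of copies of $\sO_X$.

The kernel of the second map is a quotient of $\HH^{-1}(Y^*,\sK/F_k\sK)$. By
Lemma~\ref{lem:koszul} we may replace $\sK$ by $F_n\sK$ here, and the
contributing groups are
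\[
 \HH^{-1}(Y^*,\Gr_i^F\sK)=H^{i-1}(Y^*,\Omega_f^{n-i}),\qquad k<i\le n .
\]
They vanish by Lemma~\ref{lem:vanishing}, because $i-1\ge k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts \textup{(1)} and
\textup{(2)}]
By Theorem B, the direct images of $F_k\sK$ and $\Gr_k^F\sK$ are computed by
applying $f_*$ termwise. For $1\le k\le n$, Proposition~\ref{prop:injective}
and \eqref{eq:sym} therefore give an exact sequence
\[
 R^{-1}f_*\Gr_k^F\sK\longrightarrow R^0f_*F_{k-1}\sK\longrightarrow
 F_k\sG\longrightarrow f_*\Sym^k\sT\longrightarrow0 .
\]
The image of the second arrow is $F_{k-1}\sG$, which proves (2). For $k=1$,
Lemma~\ref{lem:koszul} and \eqref{eq:chain} identify the first arrow with
$\dd:f_*\omega_f^{n-1}\to f_*\omega_f^n$. Its cokernel $\sH''$ thus maps
isomorphically onto $F_0\sG$, which proves (1).
\end{proof}

\section{The submodule generated by the Brieskorn lattice}\label{sec:generation}

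Now let $\sN=\sD_U\delta$, filtered by the coherent subsheaves
$F_i\sN=F_i\sD_U\cdot\delta$ of $O_i\sM$, and put $\sK_\delta=\sK(\sN)$. Note
that $F_0\sK_\delta=F_0\sK$. Near a smooth point of $X$, the functions
$h_1,\dots,h_r$ are part of a coordinate system. Differentiating $\delta$ with
respect to them gives, up to sign, all the $e_a$ with $a_0=0$. Hence
\begin{equation}\label{eq:smooth}
 F_i\sN=O_i\sM\quad\text{for all $i$, on the smooth locus of $X$.}
\end{equation}

\begin{lemma}\label{lem:kashiwara}
The map $\sG_\delta\to\sG$ is injective. It is surjective if and only if
$\sN=\sM$.
\end{lemma}

\begin{proof}
By \eqref{eq:smooth}, each $O_i\sM/F_i\sN$ is a coherent sheaf supported at
$x$. So $z_1,\dots,z_d$ act locally nilpotently on
$C=(\sM/\sN)_x[\partial_t]$. Together with the operators
$\nabla_\nu=\partial_\nu-(\partial_\nu h_0)\partial_t$, they make $C$ a module
over the Weyl algebra. Kashiwara's equivalence \cite[Theorem 1.6.1]{HTT} says
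that such a module equals $\CC[\nabla_1,\dots,\nabla_d]\otimes_\CC C'$, where
$C'$ is the common kernel of the $z_\nu$.

The complex $\sK/\sK_\delta$ is the Koszul complex of the $\nabla_\nu$ on $C$,
placed at $x$. Its only cohomology is therefore $C'$, in degree zero, and
$0\to\sG_\delta\to\sG\to C'$ is exact. The last map is onto. Indeed, $C$ is
spanned by the classes of the $g\,e_a$ with $g$ a polynomial, and each
$g\,\dd z\,e_a$ is a global cocycle of $\sK$. Finally, $C'=0$ if and only if
$\sN=\sM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part \textup{(3)}]
By Lemma~\ref{lem:kashiwara} we may regard $\sG_\delta$ as a submodule of
$\sG$. By part (1), $F_0\sG_\delta=\sH''$. Put
$P_k=\sum_{l=0}^k\partial_t^l\sH''$. Since $\partial_t$ raises the filtration
by one, $P_k\subseteq F_k\sG_\delta$.

By Theorem B, $F_k\sG_\delta$ is spanned by the classes
$\partial_t^l[m\,\dd z]$ with $m\in\Gamma(Y,F_{k-l}\sN)$. For the reverse
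inclusion it thus suffices to show that $[m\,\dd z]\in P_i$ whenever
$m\in\Gamma(Y,F_i\sN)$. This is clear for $i=0$. For $i>0$, Theorem B lets us
write $m=m_0+\sum_\nu\partial_\nu m_\nu$ with
$m_0,\dots,m_d\in\Gamma(Y,F_{i-1}\sN)$. The formula for $D$ gives
\[
 [m\,\dd z]=[m_0\,\dd z]+\partial_t\sum_{\nu=1}^d[(\partial_\nu h_0)\,m_\nu\,\dd z],
\]
which lies in $P_i$ by induction.

It remains to check that $\sG_\delta=\bigcup_kF_k\sG_\delta$. For $k\ge n$,
the complex $\sK_\delta/F_k\sK_\delta$ is acyclic on $X^*$, by
\eqref{eq:smooth} and Lemma~\ref{lem:koszul}. Hence
$\sG_\delta/F_k\sG_\delta$ embeds, compatibly with $k$, in the skyscraper
sheaf
\[
 R^0f_*(\sK_\delta/F_k\sK_\delta)=H^0(\sK_{\delta,x}/F_k\sK_{\delta,x}).
\]
The direct limit of the right-hand side over $k$ is zero, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The criterion for (B) follows from part (3) of the theorem and
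Lemma~\ref{lem:kashiwara}.

On \eqref{eq:gr}, the operator $\partial_t$ acts as multiplication by $y_0$.
So the isomorphism $F_1\sG/\sH''\simeq\sT_x$ from parts (1) and (2) takes the
image of $\partial_t\sH''$ to $\sO_{X,x}\,y_0$. The quotient
$\sT_x/\sO_{X,x}\,y_0$ is the cokernel of the Jacobian matrix of
$(h_1,\dots,h_r)$ over $\sO_{X,x}$, that is, $T^1_{X,x}$. This proves
\eqref{eq:defect}.

If (C) holds, then $T^1_{X,x}=0$, and $X$ is smooth by the Jacobian criterion.
Conversely, if $X$ is smooth, then $\sK_\delta=\sK$ as filtered complexes by
\eqref{eq:smooth}, and (C) follows from part (3).
\end{proof}

\section{A counterexample}\label{sec:example}

Torrelli notes in \cite[Example 5.1]{Tor} that $\delta$ does not generate
$\sM$ for the quadric cone in $\CC^4$. For this total space, the failure of
(B) and (C) can be seen from a single integral.

\begin{example}
Let $d=4$, $r=1$, $n=2$, and
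\[
 h_1=z_1^2+z_2^2+z_3^2+z_4^2,\qquad h_0=z_1^2+2z_2^2+3z_3^2+4z_4^2 .
\]
The form $\dd h_0\wedge\dd h_1$ vanishes only on the coordinate axes, and these
meet $X$ only at the origin. So $f$ is a smoothing of an ICIS.

Let $S^3\subset\mathbb R^4$ be the unit sphere, with volume form $\sigma$. For
small $\varepsilon>0$, let $\gamma$ be the cycle in $U\setminus X$
parametrized by $z=wu$, with $|w|=\varepsilon$ and $u\in S^3$. On $\gamma$ we
have $h_1=w^2$ and $\dd z=w^3\,\dd w\wedge\sigma$. If $g$ is homogeneous of
degree $b$, then
\[
 \int_\gamma\frac{g\,\dd z}{h_1^k}
 =\oint w^{\,b+3-2k}\,\dd w\cdot\int_{S^3}g\,\sigma .
\]
This is zero for $k\le1$, and it is nonzero for $g=1$ and $k=2$. Hence
\[
 \lambda\Big(\sum_l m_l\,\dd z\,\partial_t^l\Big)=\int_\gamma m_0\,\dd z
\]
is a well-defined linear form on $\sK^0_x$ that kills $F_0\sK_x^0$ and
$\partial_t\sK_x^0$. By Stokes' theorem it also kills $D\sK_x^{-1}$.
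Restricting classes to the stalk at $x$, we get a linear form on the stalk of
$\sG$ at $0$. It vanishes on $\sum_l\partial_t^lF_0\sG$, but not on the class
of $\dd z/h_1^2$, which lies in $F_1\sG$. So both (B) and (C) fail.

The same integral shows that the closed form $[\dd z/h_1^2]$ is not exact in
$(\Omega_U^\bullet\otimes\sM)_x$. The Poincar\'e lemma for this complex, which
is used in the proof of \cite[Proposition 11.1]{Bla}, is therefore not valid in
general.
\end{example}

\end{document}
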